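# A short proof of the Kollár-type vanishing theorem for $k$-positive bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen Zhao proved a vanishing theorem for $R^qf_*(K_X\otimes E)\otimes F$, where $E$ is Nakano semipositive on a compact Kähler manifold $X$ and $F$ is $k$-positive on the base. That proof uses the curvature of Hodge metrics on higher direct images and an $L^2$ Dolbeault resolution across the singular fibres. We give a short proof from textbook facts. Hyperplane sections reduce the theorem to $H^1$, and that case follows from the Bochner–Kodaira–Nakano identity on a compact manifold. The map $f$ need not be surjective.

## 1. Introduction

All vector bundles are holomorphic and all metrics are smooth. The Chern curvature of a Hermitian bundle $(V,h_V)$ on a manifold $Z$ defines a Hermitian form $\theta_V$ on $T_Z\otimes V$. We write $\theta_V(\tau)$ for $\theta_V(\tau,\tau)$.

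The bundle is *Nakano semipositive* if $\theta_V\ge0$. For $k\ge1$, it is *$k$-positive* if $\theta_V(\tau)>0$ for every nonzero tensor $\tau$ of rank at most $k$.

**Theorem.** *Let $f:X\to Y$ be a holomorphic map from a compact Kähler manifold to a compact complex manifold, with $\operatorname{rank}df\le m$ at every point. Let $E$ be a Nakano semipositive bundle on $X$, and let $F$ be a $k$-positive bundle of rank $r\geq 1$ on $Y$. Then*
$$H^i\big(Y,\,R^qf_*(K_X\otimes E)\otimes F\big)=0$$
*for all $q\ge0$ and all $i\ge1$ such that $k\ge\min\{m-i+1,\,r\}$.*

Taking $f$ surjective, $Y$ Kähler and $m=\dim Y$ gives exactly Zhao's main theorem [Z, Theorem 1.1]. The slightly more general form above is convenient for induction.

### Previous results

- Kollár [K] proved the case where $X$ is projective, $E$ is trivial and $F$ is an ample line bundle.
- For Nakano positive $F$, the result is due to Ohsawa [O] when $q=0$ and to Matsumura [M] for all $q$. Matsumura combines Takegoshi's harmonic theory [T] with $L^2$ methods.
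- For $f=\mathrm{id}$ and trivial $E$, it is the Nakano–Demailly vanishing theorem [D, Ch. VII, §7]. Huang [Hu] gives a version with multiplier ideals.
- For line bundles $F$, Fujino–Matsumura [FM] and Fujino [F2] deduce the result, also with multiplier ideals, from an injectivity theorem of Enoki type.

The only earlier proof of the full statement that I know is Zhao's. It uses:

1. Takegoshi's torsion-freeness theorem and his harmonic theory on noncompact manifolds, as extended in [SZ];
2. the Nakano semipositivity of Hodge metrics on higher direct images, due to Berndtsson [B] and Mourougane–Takayama [MT];
3. an $L^2$ Dolbeault resolution of $R^qf_*(K_X\otimes E)$, constructed from these;
4. complete Kähler metrics and $L^2$ estimates on the set of regular values of $f$.

### What is new

The proof below uses none of (1)–(4), and none of the vanishing theorems listed above. It puts no metric on a direct image and needs no analysis near singular fibres. Zhao's resolution, which has independent interest, is bypassed and is not reproved here.

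The two techniques are classical. The hyperplane induction goes back to Kollár [K], and our use of it is close to [F2]. The injectivity lemma of §3 is Enoki's argument [En]; see [T, F1] for vector bundle versions. We prove the lemma in full.

The new point is that these techniques suffice for $k$-positive bundles, although **injectivity itself fails for such bundles**. For example, $T_{\mathbb P^2}$ is $1$-positive and $H^1(\mathbb P^2,K_{\mathbb P^2}\otimes T_{\mathbb P^2})=\mathbb C$, while the corresponding group is zero after a sufficiently ample twist. Two observations get around this.

- A hyperplane section replaces $(m,i)$ by $(m-1,i-1)$, so it leaves the hypothesis $k\ge\min\{m-i+1,r\}$ unchanged.
- Injectivity is needed only when $i=1$. In that case the hypothesis forces every tensor coming from $X$ to have rank at most $k$, and Enoki's argument applies.

## 2. Standard facts

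We use the adjunction and projection formulas, and the curvature rules
$$\theta_{V\otimes W}=\theta_V\otimes h_W+\theta_W\otimes h_V,\qquad \theta_{f^*F}(\tau)=\theta_F\big((df\otimes1)\tau\big),$$
where tensor factors are reordered in the obvious way. The remaining inputs are the following.

**(A) Kodaira's embedding theorem** [D, Ch. VII]. A compact complex manifold with a positive line bundle is projective.

**(B) Coherent sheaves.** Higher direct images of coherent sheaves under proper holomorphic maps are coherent [GR, Ch. 10]. On a projective manifold every coherent analytic sheaf $\mathcal F$ is algebraic, with the same cohomology [S]. Consequently:

- The higher cohomology of $\mathcal F$ vanishes after twisting by any sufficiently high power of an ample line bundle (Serre vanishing, [Ha, III.5.2]).
- The sheaf $\mathcal F$ has finitely many associated subvarieties. If a section $s$ of a line bundle $L$ vanishes identically on none of them, then $s:\mathcal F\to\mathcal F\otimes L$ is injective [Ei, Theorem 3.1].

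**(C) Leray's theorem.** Let $g:D\to Y$ be a continuous map and $\mathcal A$ a sheaf of abelian groups on $D$. If $H^j(Y,R^pg_*\mathcal A)=0$ for all $j\ge1$ and $p\ge0$, then the natural maps $H^q(D,\mathcal A)\to H^0(Y,R^qg_*\mathcal A)$ are bijective.

**(D) The Hodge theorem and the Bochner–Kodaira–Nakano identity** [D, Ch. VI, and Ch. VII, §§1, 7]. Let $W$ be a Hermitian bundle on a compact Kähler manifold $X$ of dimension $n$. Every class in $H^q(X,K_X\otimes W)$ has a unique harmonic representative. Every smooth $W$-valued $(n,q)$-form $v$ satisfies
$$\|\bar\partial v\|^2+\|\bar\partial^*v\|^2=\|\bar\partial(*v)\|^2+\int_X\sum_{|S|=q-1}\theta_W(v_S)\,d\mathrm{vol}.\tag{1}$$

Here $*$ is the complex-linear Hodge star, acting on the form part only. The first term on the right is the usual $\|D'^*v\|^2$, since $D'^*=-*\bar\partial\,*$. To define $v_S$ at a point, choose coordinates that are orthonormal there and write
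$$v=\sum_{|J|=q}dz_1\wedge\dots\wedge dz_n\wedge d\bar z_J\otimes a_J,$$
with $a_J\in W$ alternating in $J$. Then $v_S=\sum_j\partial/\partial z_j\otimes a_{jS}\in T_X\otimes W$. For $q=0$ the sum in (1) is empty.

## 3. Enoki's lemma

**Lemma.** *Let $V$ be a Hermitian vector bundle and $M$ a Hermitian line bundle on a compact Kähler manifold $X$. Suppose that, for some constant $C>0$,*
$$\theta_V\ge0\qquad\text{and}\qquad\theta_M\otimes h_V\le C\,\theta_V.\tag{2}$$
*If $\sigma\in H^0(X,M)$ has nowhere dense zero set, then*
$$\sigma:H^q(X,K_X\otimes V)\longrightarrow H^q(X,K_X\otimes V\otimes M)$$
*is injective for every $q$.*

*Proof.* Let $u$ be a harmonic $V$-valued $(n,q)$-form. For $v=u$, the left side of (1) is zero and every term on the right is nonnegative. Hence $\bar\partial(*u)=0$, and $\theta_V(u_S)=0$ at every point for every $S$. It follows that
$$\bar\partial\big(*(\sigma u)\big)=\sigma\,\bar\partial(*u)=0$$
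and
$$\theta_{V\otimes M}(\sigma u_S)=|\sigma|^2\,(\theta_V+\theta_M\otimes h_V)(u_S)\le(1+C)\,|\sigma|^2\,\theta_V(u_S)=0.$$
Now (1), applied to $v=\sigma u$, shows that $\sigma u$ is harmonic. If its class is zero, then $\sigma u=0$, and so $u=0$. $\square$

## 4. Proof of the theorem

Let $(e_\lambda)$ be an orthonormal basis of a fibre of $F$. Since $k\ge1$, we have $\theta_{\det F}(\xi)=\sum_\lambda\theta_F(\xi\otimes e_\lambda)>0$ for every tangent vector $\xi\ne0$. By (A), $Y$ is projective.

We fix $Y$ and $F$ and argue by induction on $n=\dim X$, for all $f,E,m,i,q$ at once. We allow $X$ to be disconnected (of pure dimension) or empty. If $X$ is finite or empty, the sheaves in question have finite support and therefore no higher cohomology.

Let $n\ge1$, and put
$$V=E\otimes f^*F,\qquad \mathcal F^q=R^qf_*(K_X\otimes V)=R^qf_*(K_X\otimes E)\otimes F.$$

### Step 1. A hyperplane section

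The sheaves $\mathcal F^q$ are coherent, and they vanish for $q>n$ by Dolbeault's theorem. By (B), there is a very ample line bundle $L$ on $Y$ such that
$$H^j(Y,\mathcal F^q\otimes L)=0\qquad\text{for all } j\ge1,\ q\ge0.\tag{3}$$

Choose $s\in H^0(Y,L)$ so that

- **(a)** $f^*s$ is transverse to the zero section of $f^*L$;
- **(b)** $s:\mathcal F^q\to\mathcal F^q\otimes L$ is injective for every $q$.

Almost every $s$ has both properties. Since $L$ is globally generated, the set $\{(x,s):s(f(x))=0\}$ is a manifold, and (a) follows from Sard's theorem for its projection to $H^0(Y,L)$. By (B), condition (b) holds outside finitely many proper linear subspaces.

By (a), $D=\{f^*s=0\}$ is a smooth hypersurface in $X$, possibly empty. It is compact Kähler, and $E|_D$ is Nakano semipositive. Put $g=f|_D$. For $x\in D$, the differential $ds$ vanishes on $dg(T_xD)$, but by (a) it does not vanish on $df(T_xX)$. Thus $\operatorname{rank}dg\le m-1$. For the sheaves
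$$\mathcal G^q=R^qg_*(K_D\otimes V|_D)=R^qg_*(K_D\otimes E|_D)\otimes F,$$
the induction hypothesis therefore gives
$$H^j(Y,\mathcal G^q)=0\quad\text{for all } q,\ \text{ whenever } j\ge1 \text{ and } k\ge\min\{m-j,\,r\}.\tag{4}$$

Adjunction gives the exact sequence
$$0\to K_X\otimes V\xrightarrow{\,f^*s\,}K_X\otimes V\otimes f^*L\to K_D\otimes V|_D\to0.\tag{5}$$
By (b), its long exact sequence of direct images breaks into short exact sequences
$$0\to\mathcal F^q\xrightarrow{\,s\,}\mathcal F^q\otimes L\to\mathcal G^q\to0.$$
Taking cohomology and using (3), we obtain, for every $i\ge1$,
$$H^i(Y,\mathcal F^q)\cong\operatorname{coker}\Big(H^{i-1}(Y,\mathcal F^q\otimes L)\to H^{i-1}(Y,\mathcal G^q)\Big).\tag{6}$$

### Step 2. The case $i\ge2$

The hypothesis $k\ge\min\{m-i+1,r\}$ is exactly the condition in (4) for $j=i-1$. So $H^{i-1}(Y,\mathcal G^q)=0$, and (6) gives $H^i(Y,\mathcal F^q)=0$.

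### Step 3. The case $i=1$

The hypothesis now reads $k\ge\min\{m,r\}$. Give $L$ any Hermitian metric. We first check (2) for $V$ and $M=f^*L$.

The unit tensors of rank at most $k$ in $T_Y\otimes F$ form a compact set, on which $\theta_F>0$. So there is a constant $C>0$ such that
$$\theta_F\ge0\quad\text{and}\quad\theta_L\otimes h_F\le C\,\theta_F\qquad\text{on tensors of rank at most }k.$$
For every $\tau\in T_xX\otimes F_{f(x)}$, the tensor $(df\otimes1)\tau$ lies in $df(T_xX)\otimes F_{f(x)}$. Its rank is therefore at most $\min\{m,r\}\le k$. Hence
$$\theta_{f^*F}\ge0\quad\text{and}\quad\theta_{f^*L}\otimes h_{f^*F}\le C\,\theta_{f^*F}\qquad\text{on all of }T_X\otimes f^*F.$$
These are inequalities of Hermitian forms, so they persist after tensoring with $h_E$. Since $E$ is Nakano semipositive, we also have $\theta_{f^*F}\otimes h_E\le\theta_V$. This proves (2).

Now consider the commutative square of natural maps
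$$\begin{array}{ccc}
H^q(X,K_X\otimes V\otimes f^*L)&\longrightarrow&H^q(D,K_D\otimes V|_D)\\[2pt]
\big\downarrow&&\big\downarrow\\[2pt]
H^0(Y,\mathcal F^q\otimes L)&\longrightarrow&H^0(Y,\mathcal G^q).
\end{array}$$
By the Lemma, multiplication by $f^*s$ is injective on $H^{q+1}(X,K_X\otimes V)$. The cohomology sequence of (5) then shows that the top arrow is surjective.

Since $k\ge\min\{m,r\}$, the vanishing (4) holds for every $j\ge1$. By (C), the right arrow is bijective.

The bottom arrow is therefore surjective, and (6) gives $H^1(Y,\mathcal F^q)=0$. This completes the induction. $\blacksquare$
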